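# Simon's conjecture for links and for arbitrary orientable 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let G be a finitely generated group with nonzero Alexander polynomial, for example one with b₁(G) ≤ 1. We prove that, up to twisting along embedded Klein bottles, only finitely many compact orientable 3-manifolds M with b₁(M) = b₁(G) admit an epimorphism G → π₁M. The twisting exception is necessary. This extends Simon's conjecture to links with nonzero Alexander polynomial. It also settles a conjecture of Boileau, Boyer, Reid and Wang on knots in general 3-manifolds: the conjecture holds in the absence of 2-torsion and is false in general.

## 1. Introduction

### Previous results

Simon conjectured that a knot group surjects onto only finitely many knot groups. Boileau, Boyer, Reid and Wang [BBRW] proved this for 2-bridge knots. They also showed that the group of a small hyperbolic n-component link surjects onto only finitely many groups of hyperbolic n-component links.

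Agol and Liu [AL] proved the full conjecture in a stronger form: *a finitely generated group with b₁ = 1 surjects onto the groups of only finitely many knot exteriors in S³.* To my knowledge this is the best previous result in this direction. Liu [Li] proved related finiteness theorems for maps of nonzero degree. Sánchez-Peralta [SP] recently proved that epimorphisms of knot groups do not increase genus.

Three extensions have been proposed.

* [BBRW, Conjecture 5.1]: if the group of an n-component link L, n ≥ 2, surjects onto infinitely many n-component link groups, then L is a homology boundary link.
* [BBRW, Conjecture 5.3]: the group of a knot exterior with b₁ = 1 in a closed orientable 3-manifold surjects onto only finitely many groups of the same kind.
* [Li, after Question 7.1] suggests that a finitely generated group with b₁ = 0 surjects onto only finitely many aspherical 3-manifold groups.

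### New results

For a finitely generated group G, let H = H₁(G;ℤ)/torsion, and let D be the fraction field of ℚ[H]. Consider the condition

**(A)** H₁(G;D) = 0.

It says that the Alexander module is torsion, that is, the multivariable Alexander polynomial is nonzero. It is automatic if b₁(G) ≤ 1. For b₁ = 0 we have D = ℚ, and for b₁ = 1 it follows from Milnor's exact sequence.

Let 𝓜(G) be the set of homeomorphism types of compact connected orientable 3-manifolds M, without boundary spheres, such that b₁(M) = b₁(G) and G surjects onto π₁M.

A Klein bottle in M has as neighbourhood the twisted I-bundle U. Here π₁U = ⟨a,b | aba⁻¹ = b⁻¹⟩ and π₁∂U = ⟨a²,b⟩. To *twist along the Klein bottle* is to cut along ∂U and reglue by a power of the Dehn twist along b. For a possibly empty union F of k disjoint Klein bottles, this gives a *twist family* {M(F,n) : n ∈ ℤᵏ}. A set of manifolds is *finite up to twisting* if it lies in finitely many twist families.

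**Theorem A.** If G is finitely generated and satisfies (A), then 𝓜(G) is finite up to twisting. In particular, only finitely many members of 𝓜(G) contain no embedded Klein bottle, and only finitely many are hyperbolic.

**Theorem B.** Let M be a compact connected orientable 3-manifold without boundary spheres whose group satisfies (A). Every twist family of M lies in 𝓜(G) for some finitely presented G satisfying (A).

The other hypotheses of Theorem A cannot be dropped either. The free group of rank two surjects onto all two-component 2-bridge link groups, and a knot group surjects onto the groups of all its Dehn fillings.

**Corollary C.**

1. If an n-component link L ⊂ S³ has multivariable Alexander polynomial Δ_L ≠ 0, then its group surjects onto only finitely many n-component link groups. This includes all fibred links, all nonsplit alternating links, and all two-component links with nonzero linking number.
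2. Conjecture 5.3 of [BBRW] holds for every source X such that H₁(X;ℤ) has no 2-torsion.
3. A finitely generated group whose abelianization has finite odd order surjects onto only finitely many 3-manifold groups.

**Corollary D.**

1. Some one-cusped hyperbolic 3-manifold group with b₁ = 1 surjects onto infinitely many groups of irreducible knot exteriors with b₁ = 1. Thus Conjecture 5.3 of [BBRW] is false in general.
2. Some rational homology 3-sphere group surjects onto infinitely many closed aspherical 3-manifold groups.

Conjecture 5.1 of [BBRW] is false as stated for n = 3, by an elementary example in §8. Corollary C(1) proves it for all n with "homology boundary link" replaced by its consequence Δ_L = 0.

### Method and credit

Theorem A contains the Agol–Liu theorem, and the proof does not use that theorem. It does use ideas from earlier work. Bounding volume by the area of a presentation complex comes from Cooper [C] and [AL]. Excluding deep tubes by cycles with bounded coefficients comes from White [Wh] and [AL]. Controlling gluings by surfaces of bounded area is in the spirit of [Li].

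The main new device is a linking class (Proposition 5.4). It excludes short geodesics, large cone orders and complicated gluings by one mechanism.

We use geometrization and standard 3-manifold topology freely. "Bounded" and "finitely many" always mean in terms of G alone.

## 2. Reductions

Let M ∈ 𝓜(G), put Π = π₁M, and let φ: G → Π be onto. Then H₁(M;ℤ) is the quotient of H₁(G;ℤ) by a finite subgroup. So its torsion is bounded, and we identify H¹(M) with H¹(G).

If φ factors as G ↠ Γ ↠ Π, then Γ acts on D and H₁(G;D) surjects onto H₁(Γ;D). Hence

**(2.1)** H₁(Γ;D) = 0.

Taking Γ = Π shows that χ(M) ≥ 0 when ∂M ≠ ∅. Thus ∂M consists of tori.

### Finite presentation

In a presentation of G on finitely many generators, finitely many relators already determine both the abelianization and the row space of the Fox matrix over D. They define a finitely presented group that satisfies (A), has the same b₁, and surjects onto G. (A similar reduction is credited to Button in [AL].) So assume that G = π₁K, where K is a fixed finite simplicial 2-complex with ℓ triangles.

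### Prime summands

**Lemma 2.1.** It suffices to prove Theorem A for the prime members of 𝓜(G), for all G.

*Proof.* By Grushko's theorem, the number of prime summands of M is bounded. Write Π = Π₁∗Π₂, where Π₁ is the group of one summand M₁. We show that M₁ ∈ 𝓜(G₁) for a group G₁ from a finite list of groups satisfying (A). The argument combines Dunwoody's tracks, as used in [De], with Stallings' proof of Grushko's theorem [St].

Realize φ by a map from K to classifying spaces X₁, X₂ of Π₁, Π₂ joined by an arc. Send the edges of the universal cover along geodesics of the Bass–Serre tree. We can then arrange that the preimage of the midpoint meets each triangle in arcs joining distinct sides. Collapse each component of this preimage to a point. This gives a complex K̄ with at most ℓ triangles, all other 2-cells being bigons. The map φ factors through the quotient Ḡ = π₁K̄ of G.

After Tietze eliminations, Ḡ has at most ℓ relators of length three, and its other relators are squares of generators. Generators absent from the former give cyclic free factors, and there are at most rank(G) of these. So there are finitely many possibilities for Ḡ. By the Grushko–Kurosh theorems, the same holds for its free factors.

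Write K̄ = K₁∪K₂, where Kᵢ maps to the Xᵢ side and Z = K₁∩K₂ is finite. Suppose |Z| > 1. By surjectivity, some path joins two distinct points of Z and has null-homotopic image. Choose such a path made of the fewest segments, each lying in K₁ or K₂ with ends in Z.

By the normal form theorem, one segment has null-homotopic image. Its ends are distinct, since otherwise it could be deleted. Identify these ends and attach a disc along the resulting loop, on the corresponding side. This preserves π₁K̄ and the homomorphism to Π, and it reduces |Z|.

Eventually |Z| = 1, so Ḡ = G₁∗G₂ with Gᵢ surjecting onto Πᵢ. Since b₁(Ḡ) = b₁(Π), we have b₁(G₁) = b₁(Π₁). By Mayer–Vietoris and (2.1), H₁(G₁;D) = 0. As D extends the corresponding field for G₁, the group G₁ satisfies (A). ∎

### The small geometries

Suppose a Seifert manifold has nonorientable base. The preimage of a one-sided simple curve missing the cone points is a Klein bottle, whose curve b is a regular fibre. We call such a Klein bottle *vertical*.

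**Lemma 2.2.** The closed Seifert manifolds in 𝓜(G) with a given base orbifold are finite up to twisting.

*Proof.* Such a manifold is determined by finitely many choices of normalized Seifert invariants and by one integer. If the base is nonorientable, twisting along a vertical Klein bottle changes that integer arbitrarily. If the base is orientable, with cone orders nᵢ, then either the Euler number e is zero or |Tor H₁| = |e|∏nᵢ. So the integer is bounded. ∎

Now let M be prime. We dispose of the following cases, using the bound on Tor H₁(M).

* S¹×D², S¹×S², T²×I and U are four manifolds. Only finitely many lens spaces occur.
* A Seifert manifold over S²(2,2,n) is S¹×S² or also fibres over some ℝP²(m), m ≥ 1. A Seifert manifold over ℝP²(m) has |H₁| = 4m, so m is bounded and Lemma 2.2 applies.
* The other closed Seifert manifolds whose base has χ ≥ 0 use finitely many bases, so Lemma 2.2 applies.
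* A torus bundle with Anosov monodromy B has |Tor H₁| = |tr B − 2|. There are finitely many Anosov conjugacy classes of each trace.
* Any other Sol manifold is U∪U′, with |H₁| = 16|b·b′| ≠ 0. Given b·b′, there are finitely many gluings up to twists along b and b′.

**From now on M is none of these.** Then M is aspherical with incompressible boundary, and Π is nonabelian. Each JSJ piece is hyperbolic, or Seifert over a hyperbolic 2-orbifold, or a copy of U adjacent to a piece of the first two kinds.

Copies of U are called *flat*. We regard them as Seifert pieces over the Möbius band, with fibre b. The fibres on the two sides of a JSJ torus between Seifert pieces are never parallel. We write h for a regular fibre.

We use two standard consequences of Scott's core theorem.

* A finitely generated subgroup of the group of a non-closed orientable aspherical 3-manifold is the group of a compact aspherical 3-manifold with nonempty boundary. So it is trivial or has χ ≤ 0.
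* A finitely generated nonabelian torsion-free Kleinian group of infinite covolume has χ < 0.

## 3. A bound on the Thurston norm

Fix a basis {u_j} of H¹(G;ℤ), and let x_M denote the Thurston norm. For 3-manifold sources, a sharp form of the next lemma is proved in [SP] by other means.

**Lemma 3.1.** There is a constant c, depending only on G, with x_M(u_j) ≤ c for all j.

*Proof.* Realize u = u_j by a PL map K → ℝ/ℤ. We may assume that the preimage τ of 0 is a finite bicollared graph. Let c bound its number of edges.

By (A), the rational first homology of the H-cover of K is torsion over ℚ[H]. It is therefore torsion over ℚ[H′] for every finite-index subgroup H′. Hence each finite cyclic cover of K associated to u has H₁(–;D) = 0.

Let K_n be the part of the infinite cyclic cover lying over [−n,n]. Gluing its two ends gives the 2n-fold cyclic cover. By Mayer–Vietoris, dim H₁(K_n;D) ≤ dim H₁(τ;D) ≤ c.

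Let Γ_n ≤ Π be the image of the fundamental group of the base component of K_n. These finitely generated groups increase to Λ = ker(u: Π → ℤ), and dim H₁(Γ_n;D) ≤ c. If Γ_n ≠ 1, then b₁⁽²⁾(Γ_n) = −χ(Γ_n) by Lott–Lück [LL]. Since Γ_n has dimension at most two, −χ(Γ_n) ≤ c.

Each L²-Betti number of an increasing union is at most the supremum of those of its terms [Lü, Theorems 6.13 and 6.29]. So b₁⁽²⁾(Λ) ≤ c, and b_p⁽²⁾(Λ) = 0 for p ≥ 3.

Friedl and Lück [FL, Theorem 0.2 and §2.2] prove that x_M(u) = −χ⁽²⁾(ker u) for primitive u. Their hypotheses are that M ≠ S¹×D² is compact, orientable and irreducible, with infinite group and empty or toral boundary. Thus x_M(u) ≤ c. ∎

The Thurston norm is additive over JSJ pieces [EN, Proposition 3.5]. So for each piece J,

**(3.1)** x_J(u_j|J) ≤ c.

If J is Seifert over an orientable base O, then x_J(u) = |χ(O)|·|u(h)| ≥ |u(h)|/42. If the base is nonorientable, then u(h) = 0. In both cases

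**(3.2)** |u_j(h)| ≤ 42c.

Thus the lifts to H₁(G;ℤ) of all fibre classes, for all M, lie in one finite set. Consequently there is an integer t ≥ 1, depending only on G, such that

**(3.3)** t annihilates the torsion of H₁(M;ℤ), and that of H₁(M;ℤ)/⟨h,h′⟩ for any two regular fibres h, h′.

## 4. An Euler characteristic obstruction

Let N be a connected orientable aspherical 3-manifold. Let ∂₀N be a union of π₁-injective boundary components, each a torus, open annulus or plane. Assume:

* (a) N is noncompact, or ∂₀N ≠ ∂N.
* (b) Every finitely generated nonabelian subgroup of π₁N has χ < 0.
* (c) Nontrivial elements of π₁N stabilizing different components of the preimage of ∂₀N in the universal cover do not commute.

Let P be a compact orientable 3-manifold whose components are aspherical with nonempty boundary. Let Y = P∪_g N be connected, where g: ∂₀N → P is π₁-injective on each component.

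**Lemma 4.1.** If φ factors as G → π₁Y → Π, then the group of some component of P surjects onto Π.

*Proof.* Let Γ be the image of G in π₁Y. It surjects onto Π, so it is nonabelian. The graph of spaces Y is aspherical.

In the cover of Y corresponding to Γ, the preimage of P has no homology with coefficients in D in degrees ≥ 3. By (a), neither does the preimage of the pair (N,∂₀N). Hence H_p(Γ;D) = 0 for p ≥ 3. By (2.1), χ(Γ) ≥ 0 whenever Γ has a finite classifying space.

Let Γ act on the Bass–Serre tree of Y. By (b), it fixes no vertex over N. If it fixes a vertex over P, we are done.

Otherwise its minimal subtree has a finite quotient graph of groups. The edge groups are 1, ℤ or ℤ², so the vertex groups Γ_v are finitely generated. Thus Γ has a finite classifying space. Let v₀ and e₀ count the vertices and edges with trivial group. Then

0 ≤ χ(Γ) = v₀ − e₀ + Σ_{Γ_v ≠ 1} χ(Γ_v),

and each term of the sum is at most zero.

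By minimality, a vertex with trivial group has valence at least two, and all its edges have trivial group. So v₀ ≤ e₀. If v₀ = e₀ > 0, the graph is a circle of trivial groups and Γ = ℤ, which is impossible. Therefore e₀ = 0 and every χ(Γ_v) is zero.

Take a vertex over N in the minimal subtree. Its stabilizer is abelian by (b). It has two distinct incident edges with nontrivial stabilizers, contradicting (c). ∎

Let J be a non-flat piece, shrunk slightly so that it is embedded in M. Then

**(4.1)** no component of M∖J has group surjecting onto Π.

Indeed, π₁J is nonabelian, so it fixes only one vertex in the tree of the splitting along ∂J.

Let W be either J, or J minus an open solid torus neighbourhood of a simple closed geodesic or exceptional fibre γ. In the second case, let ζ be the meridian of γ. Assume ∂W ≠ ∅. Let f: K → M induce φ, with f⁻¹(W) a subpolyhedron.

**Lemma 4.2.** Let 0 ≠ ω ∈ H¹(W;ℚ). Assume that ω(h) ≠ 0 if J is Seifert, and that ω(ζ) ≠ 0 if γ was removed. Then f\*ω ≠ 0 in H¹(f⁻¹W;ℚ).

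*Proof.* Let N be the infinite cyclic cover of W defined by ω, and put ∂₀N = ∂N. Condition (a) holds.

If J is hyperbolic, so is W, because the complement of a simple closed geodesic is hyperbolic [K]. This gives (b) and (c). If J is Seifert, then ω(h) ≠ 0 implies that π₁N embeds in the group of the hyperbolic base orbifold of W. So π₁N is free, and distinct boundary stabilizers have distinct parabolic fixed points. Again (b) and (c) hold.

Let P be the closure of M∖W, and let g: ∂N → P be given by the covering map. It is π₁-injective on each component. For the solid torus this uses ω(ζ) ≠ 0.

If f\*ω = 0, then f lifts to N on f⁻¹W. So f factors through P∪_g N. The components of P are components of the complement of J and possibly a solid torus. This contradicts Lemma 4.1 and (4.1). ∎

## 5. Straight maps and linking classes

### Straightening

The interior of a non-flat piece has a projection p onto a finite-volume hyperbolic 3-manifold or 2-orbifold. It is the identity for hyperbolic pieces and the fibration for Seifert pieces. We identify the boundary tori with the tori at infinity over the cusps. The *area* of a map into M means the area, with multiplicity, of its projection under p. Parts outside these interiors contribute nothing.

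In the universal cover M̃, call the lifts of these interiors *chambers*. The *walls* are the lifts of the flat pieces and of the JSJ tori that do not bound flat pieces. Walls are contractible. Chambers and walls are the vertices and edges of a tree. A wall determines a parabolic point for each of its two chambers.

We construct an equivariant map K̃ → M̃, and hence a map f: K → M inducing φ.

1. Send vertices to generic points of chambers.
2. Send each edge along the geodesic in the tree. Within each chamber, make it project monotonically onto the hyperbolic geodesic between its entry and exit points, which may be parabolic.
3. The vertices of a triangle span a possibly degenerate tripod in the tree. Each wall of the tripod is crossed by two sides. Join the two crossing intervals by a band. The complementary polygons correspond to the chambers of the tripod.
4. Map the polygon at the centre of the tripod so that it projects once onto the geodesic triangle spanned by its sides. This triangle may have ideal vertices. In every other polygon, the two sides project to the same geodesic, and we map the polygon into the preimage of that geodesic. Finally, map the bands into their walls.

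These extensions exist because the walls, and the fibres of p in chambers, are contractible. We take f piecewise smooth in the chambers. Then

**(5.1)** area(f) ≤ πℓ.

**Lemma 5.1.** Every hyperbolic piece J has volume at most πℓ.

*Proof.* We first show that each component E of int J∖f(K) has abelian image in π₁J.

Otherwise E contains an embedded wedge α of two circles with nonabelian image. Let Y be M minus a thin open neighbourhood of α. It contains f(K). It is irreducible, since α lies in no ball.

Shrink J slightly, and cut Y∩J along a maximal family of disjoint nonparallel essential tori. Let N be the component containing the genus two boundary. By the torus theorem and Thurston's hyperbolization theorem, int N is hyperbolic of infinite volume. So N satisfies (a)–(c), with ∂₀N the union of its boundary tori.

Each of these tori is compressible or boundary parallel in J. It therefore cuts off a solid torus, a subset of a ball, or a collar of ∂J. None of these can contain α. So each component of the closure P of Y∖N has abelian image in Π or is isotopic to a component of the complement of J. These components are irreducible with incompressible toral boundary. This contradicts Lemma 4.1 and (4.1).

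An abelian torsion-free Kleinian group fixes a point at infinity. The unit vector field on ℍ³ pointing away from that point is invariant and has divergence 2. It therefore descends to E.

Apply the divergence theorem on all the components E, with the cusps truncated. Each triangle of f(K) is counted at most twice, and the areas of the truncating tori tend to zero. Thus 2 vol(J) ≤ 2πℓ. ∎

### Regions and small cycles

For each homeomorphism type of non-flat piece, fix a hyperbolic structure on the piece or its base. Also fix disjoint embedded cusp neighbourhoods, pulled back by p. A *region* R ⊂ M is one of the following.

* A **tube** of radius r. This is the preimage under p of the r-neighbourhood of a simple closed geodesic or cone point, where distinct lifts have disjoint r-neighbourhoods.
* **T⁺**, for a JSJ torus T. This is the union of T, the adjacent cusp neighbourhoods, and the adjacent flat piece if there is one.
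* **J⁺**, for a non-flat Seifert piece J disjoint from ∂M. This is the union of J and all T⁺ with T ⊂ ∂J.

After arbitrarily small changes of radii and cusp heights, f is transverse to all the tori involved. In particular, K′ = f⁻¹(M∖int R) is a subpolyhedron.

A component of the preimage of R in M̃ meets a subtree of chambers. In each of them it is the preimage of a convex set. It contains each wall between two of these chambers, together with the adjacent horoballs. Hence

**(5.2)** the part of an edge of K̃ mapping into the interior of any one lift of R is connected.

Put A₀ = 2·4^ℓ·πℓ. A *small cycle* is an integral relative 2-cycle of (R,∂R), piecewise smooth in the interiors of the non-flat pieces, of area at most A₀.

**Lemma 5.2.** Let B be a matrix with entries 0 and ±1. Suppose each column has at most three nonzero entries, and at most ℓ columns have three. Then ker B is spanned over ℚ by integer vectors with entries of absolute value at most 2·4^ℓ.

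*Proof.* Replace each basis vector eᵢ of the target by two vectors eᵢ⁺ and eᵢ⁻. Let σ exchange them, and define q(eᵢ^±) = ±eᵢ. Each column w is q(ŵ) for some ŵ of the form 0, e, e−e′ or e−e′+e″, where e, e′, e″ are new basis vectors. Let B̂ have the columns ŵ and σŵ.

Since qσ = −q, the map (z,z′) ↦ z−z′ sends ker B̂ into ker B. It is onto over ℚ: as 1−σ factors through q, each z ∈ ker B gives (z,−z) ∈ ker B̂.

A matrix whose columns have the form 0, e or e−e′ is totally unimodular. At most 2ℓ columns of B̂ are not of this form, and each is a sum of two that are. So every minor of B̂ has absolute value at most 4^ℓ. Apply Cramer's rule. ∎

**Lemma 5.3.** The image of H₂(K,K′;ℚ) in H₂(R,∂R;ℚ) is spanned by small cycles.

*Proof.* Let Ω = K∖K′. A relative 2-cycle assigns a coefficient to each component of Ω ∩ (open triangle). These coefficients satisfy one linear equation for each component of Ω ∩ (open edge).

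By (5.2), a component in a triangle is incident to at most one interval on each side. By planarity, at most one component in each triangle is incident to all three sides. So Lemma 5.2 applies to this system. Now use (5.1). ∎

### The linking class

A knot γ ⊂ int R is *hidden in R* if it is torsion in H₁(M;ℤ) and has intersection number zero with every small cycle. Let ζ denote its meridian.

**Proposition 5.4.** If γ is hidden in R, there is ω ∈ H¹(M∖γ;ℚ) with ω(ζ) = 1 and the following properties.

1. If R is a tube in J with core γ, then J is Seifert and ω(h) = 0.
2. Suppose R = T⁺ and γ ⊂ T, or R = J⁺ and γ ⊂ int J. Then ω vanishes on the interior of every hyperbolic piece. It also vanishes on the interior fibres of every Seifert piece whose interior misses γ.

*Proof.* Since γ is torsion, there is a class ω with ω(ζ) = 1. Restrict it to M∖int R. Its coboundary in H²(R,∂R;ℚ) is, up to sign, intersection with γ. By Lemma 5.3, this coboundary pulls back to zero in H²(K,K′;ℚ).

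So the class f\*ω on K′ extends over K. Since H¹(K;ℚ) = f\*H¹(M;ℚ), we may subtract a class of M from ω and obtain f\*ω = 0 on K′. We still have ω(ζ) = 1.

Now apply Lemma 4.2 to the drilled piece in case 1, and to the truncated non-flat pieces outside R in case 2. The fibre of a flat piece is already torsion in that piece. ∎

The kernel of H₁(M∖γ;ℤ) → H₁(M;ℤ) is generated by ζ. So (3.3) gives the following, for y ∈ H₁(M∖γ;ℤ).

**(5.3)** If y is torsion in H₁(M), then tω(y) ∈ ℤ. The same holds if y is torsion in H₁(M)/⟨h,h′⟩, where h, h′ are fibres in M∖γ with ω(h) = ω(h′) = 0.

## 6. Finitely many pieces

**Proposition 6.1.** The number of JSJ pieces of M is bounded. The hyperbolic pieces, and the base orbifolds of the Seifert pieces, belong to a finite list.

*Proof.* **The number of pieces.** Weidmann [We] proved the following. If a noncyclic freely indecomposable group of rank d acts minimally and k-acylindrically on a tree, there are at most 1 + 2k(d−1) vertex orbits.

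The JSJ tree is 4-acylindrical. Indeed, a nontrivial element fixing two edges at a non-flat vertex is a power of the fibre there. The fibres at consecutive non-flat vertices, whether adjacent or separated by a flat vertex, are independent.

So the number of pieces is bounded. The first Betti number of the JSJ graph and the number of components of ∂M are at most b₁(G). Hence each piece has a bounded number of boundary tori.

**Tubes.** A relative cycle in a tube of radius r, with intersection number m with the core, has

**(6.1)** area ≥ 2π|m|(cosh r − 1).

To see this, integrate the form sinh ρ dρ∧dθ, in polar coordinates about the axis or cone point. It is closed, has norm one, and vanishes on the boundary torus. Its integral over a meridian disc is 2π(cosh r − 1).

Fix r with cosh r − 1 > max(c, A₀/2π). Every small cycle in a tube of this radius has m = 0. By the Margulis lemma, every sufficiently short primitive closed geodesic is the core of such a tube. So is every exceptional fibre of sufficiently large order.

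**Hyperbolic pieces.** Suppose a geodesic γ ⊂ J is such a core. By (3.1), a norm-minimizing surface dual to u_j|J can be straightened to a pleated surface of area at most 2πc. By (6.1), u_j(γ) = 0 for all j. So γ is hidden, contradicting Proposition 5.4(1).

Thus the systoles of the hyperbolic pieces are bounded below. Their volumes are bounded by Lemma 5.1. By the Jørgensen–Thurston theorem, there are finitely many of them.

**Cone orders.** Suppose an exceptional fibre γ of order n > 42c is such a core. Since h = ±nγ in homology, (3.2) shows that γ is torsion. So γ is hidden, and Proposition 5.4 gives ω with ω(ζ) = 1 and ω(h) = 0.

On the boundary of the tube, choose s with s·h = 1. Then ζ = ±ns + mh for some integer m, so ω(s) = ±1/n. In H₁(M), the class s is a multiple of γ. By (5.3), n divides t. Hence cone orders are bounded.

**The bases.** Cap the boundary circles of a base orbifold with discs. The group Π surjects onto the resulting orbifold group, by killing the fibre and all the other pieces. So the first homology of this orbifold has rank(G) generators. This bounds the genus. For each prime, it also bounds the number of cone orders divisible by that prime. As the orders are bounded, there are finitely many bases. ∎

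If M is a closed Seifert manifold, Lemma 2.2 now applies. Otherwise every Seifert piece has boundary. A Seifert manifold with boundary is determined by its base up to finitely many choices. So **all pieces belong to a finite list**, and it remains to control their gluings.

## 7. The gluings

Let T be a JSJ torus, with sides labelled ±. Define seminorms ν_± on H₁(T;ℝ) as follows. On a hyperbolic side, ν_±(y) is the Euclidean length of y on the boundary of the chosen cusp neighbourhood. On a Seifert side with fibre h_±, put ν_±(y) = |h_±·y|. Then

‖y‖ = ν₋(y) + ν₊(y)

is a norm, since fibres on the two sides are not parallel.

**Lemma 7.1.** There is a constant C₁ such that ‖y‖ ≤ C₁ for each of the following classes y ∈ H₁(T;ℤ):

1. the Poincaré dual of u_j|T;
2. the intersection with T of a small cycle in a region containing T⁺.

*Proof.* In case 1, use (3.2) on a Seifert side. On a hyperbolic side use (3.1), noting that the piece lies in a finite list and its Thurston norm is nondegenerate.

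In case 2, consider first a hyperbolic side. The cycle meets almost every level torus, at depth s, in a 1-cycle of length at least e^(−s)ν_±(y). By the coarea formula, ν_±(y) is bounded. On a non-flat Seifert side, the cycle covers the cusp of the base with degree ±h_±·y, so this degree is bounded. On a flat side, y bounds in U, so b·y = 0. ∎

**Proposition 7.2.** H₁(T;ℤ) has a basis of bounded norm.

*Proof.* The lattice H₁(T;ℤ) is self-dual under the intersection form. Mahler's transference inequality bounds, by an absolute constant, the product of the second minimum of ‖·‖ and the first minimum of the dual norm. So it suffices to exclude, for some fixed ε > 0, an essential simple curve γ ⊂ T with

**(7.1)** |γ·y| ≤ ε‖y‖ for all y.

Suppose γ satisfies (7.1), with ε < 1/C₁. By Lemma 7.1, γ is hidden in T⁺. Let ω be given by Proposition 5.4, and let ω_± be its restrictions to the two push-offs of T. The chain y×I meets γ algebraically ±γ·y times. After orienting γ suitably,

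ω₊(y) − ω₋(y) = γ·y.

*Both sides hyperbolic.* Then ω₊ = ω₋ = 0, a contradiction.

*The − side hyperbolic and the + side Seifert.* Then ω₋ = 0 and ω₊(h₊) = 0, so γ = ±h₊. For ε ≤ 1/2, (7.1) gives |h₊·y| ≤ 2εν₋(y). The cusp comes from a finite list, so it has a basis on which ν₋ is bounded. For small ε, the curve h₊ has intersection number zero with both basis elements. This is impossible.

*Both sides Seifert.* Since ω_±(h_±) = 0, we can write ω_±(y) = α_±(h_±·y) with α_± ∈ ℚ. Then γ = α₊h₊ − α₋h₋. Putting y = h₋ and y = h₊ in (7.1) gives |α_±| ≤ ε.

Every class on T is torsion in H₁(M)/⟨h₊,h₋⟩. Apply (5.3) to a class y on the ± side with h_±·y = 1. This gives tα_± ∈ ℤ. If ε < 1/t, then α₊ = α₋ = 0 and γ = 0, a contradiction. ∎

Fix such a basis on each JSJ torus and call it the *marking*. In these bases, the fibres have bounded coordinates and ‖·‖ is one of finitely many norms.

Let J be a Seifert piece, with boundary tori T₁,…,T_m oriented as ∂J. On each marked Tᵢ, choose an integral class qᵢ with bounded coordinates and qᵢ·h = 1.

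Suppose that the base of J is orientable and that J misses ∂M. Orient the fibres coherently. Then Σqᵢ projects to ± the boundary of the base, so

Σqᵢ = e·h in H₁(J;ℚ)

for a unique e ∈ ℚ.

**Proposition 7.3.** |e| is bounded.

*Proof.* For v ∈ H¹(J;ℤ) we have e·v(h) = Σv(qᵢ). Let v be some u_j|J, or the dual of the restriction to J of a small cycle in J⁺. By Lemma 7.1, the right side is bounded. So if |e| is large, all these classes have v(h) = 0. A regular fibre γ ⊂ int J is then hidden in J⁺.

Let ω be given by Proposition 5.4, and let h be another regular fibre of J. In H₁(J∖γ;ℚ) we have Σqᵢ = eh ± ζ. Hence

**(7.2)** Σω(qᵢ) − eω(h) = ±1.

If the other side of Tᵢ is hyperbolic, then ω(qᵢ) = 0. Otherwise that side has a fibre h′, and

qᵢ = ((qᵢ·h′)h − (qᵢ·h)h′)/(h·h′).

Here ω(h′) = 0, unless that side also belongs to J, in which case ω(h′) = ±ω(h). In all cases |ω(qᵢ)| ≤ ‖qᵢ‖·|ω(h)|.

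By (7.2), ω(h) ≠ 0. Since h is torsion in H₁(M), (5.3) gives |ω(h)| ≥ 1/t. Now (7.2) gives |e| ≤ t + Σ‖qᵢ‖. ∎

### Proof of Theorem A

The manifold M is determined by its marked pieces and the pairing of their marked tori. There are finitely many pairings. There are finitely many marked hyperbolic pieces, by Propositions 6.1 and 7.2.

For each Seifert piece J in the finite list, fix reference curves sᵢ ⊂ Tᵢ with sᵢ·h = 1. Write qᵢ = sᵢ + kᵢh. The integers kᵢ determine the marking up to finitely many choices. Dehn twists along vertical annuli from Tᵢ to T₁ are homeomorphisms of J, and we use them to make kᵢ = 0 for i ≥ 2. There are three cases.

* If J meets ∂M, choose T₁ ⊂ ∂M. This torus is unmarked, so no parameter remains.
* If J misses ∂M and has orientable base, then k₁ differs from e by a constant depending only on the reference curves. It is bounded by Proposition 7.3.
* If J misses ∂M and has nonorientable base, take a vertical Klein bottle with neighbourhood U ⊂ int J. A vertical annulus from ∂U to T₁ transfers twists along ∂U to twists along T₁. So twisting along this Klein bottle changes k₁ arbitrarily, and we can make k₁ = 0.

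Thus, after twisting along at most one fixed Klein bottle in each piece, M is one of finitely many manifolds. Together with §2, this shows that 𝓜(G) is finite up to twisting.

Every member of a twist family with F ≠ ∅ contains a Klein bottle, and orientable hyperbolic 3-manifolds contain none. This gives the last assertion. ∎

## 8. Sharpness and consequences

### Proof of Theorem B

Let M′ be the complement of the neighbourhoods Uᵢ of the Klein bottles. Let αᵢ, βᵢ ∈ π₁M′ be the classes glued to aᵢ² and bᵢ. Put

Eᵢ = ⟨aᵢ, bᵢ, τᵢ | [bᵢ,τᵢ] = 1, aᵢbᵢaᵢ⁻¹ = bᵢ⁻¹, aᵢτᵢaᵢ⁻¹ = τᵢ⁻¹⟩.

Let G be the quotient of π₁M′ ∗ E₁ ∗ ⋯ ∗ E_k by the relations αᵢ = aᵢ²τᵢ and βᵢ = bᵢ.

Killing the elements σᵢ = τᵢbᵢ^(−nᵢ) gives π₁M(F,n). Each σᵢ is conjugated to its inverse by aᵢ, so it is torsion in H₁(G). Hence b₁(G) = b₁(M(F,n)) for all n.

To check (A), take n = 0 and let L be the kernel of G → Π = π₁M. There is an exact sequence

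H₁(L) ⊗_{ℤΠ} D → H₁(G;D) → H₁(Π;D) = 0.

The module H₁(L) is generated by the σᵢ. Each σᵢ is annihilated by 1+aᵢ, which is invertible in D. So the first term vanishes, and G satisfies (A). ∎

### Proof of Corollary C

A Klein bottle in an orientable 3-manifold is one-sided, so it is nonzero in H₂(–;ℤ/2).

1. The link group satisfies (A). Every n-component link exterior has b₁ = n, and S³ contains no Klein bottle.
2. A target X′ has torus boundary and b₁ = 1, so H₂(X′;ℤ) = 0. The torsion of H₁(X′) is a quotient of that of H₁(X), so it has odd order. Hence H₂(X′;ℤ/2) = 0.
3. By Scott's theorem we may take the target compact, and we cap its boundary spheres. It has H¹(–;ℤ/2) = 0. So it is a closed orientable ℤ/2-homology sphere.

In each case Theorem A applies and no target contains a Klein bottle. ∎

### Proof of Corollary D

Let W be the Whitehead link exterior for (1), and the figure-eight knot exterior for (2). Glue U to one boundary torus of W, sending b to the meridian μ and a² to the longitude λ. The result M has b₁ = 1 in case (1) and b₁ = 0 in case (2).

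Its twists M_n are Haken, with JSJ pieces W and U. With a suitable sign convention, the centre of π₁U has slope λ+nμ in W. Since W has finite mapping class group, the M_n represent infinitely many homeomorphism types. Only finitely many Haken manifolds with incompressible boundary share a fundamental group [J]. So the M_n represent infinitely many groups.

By Theorem B, these groups are all quotients of one group G with b₁(G) = b₁(M). It remains to replace G by a 3-manifold group.

Choose a closed orientable 3-manifold Y with an epimorphism θ: π₁Y → G and with b₁(Y) minimal. Such manifolds exist, since connected sums of copies of S¹×S² have free groups.

Suppose b₁(Y) > b₁(G). Then some knot in ker θ is nonzero in H₁(Y;ℚ). Its meridian is rationally null-homologous in its exterior, so an integral surgery on it lowers b₁. The induced epimorphism from the group of the exterior kills the peripheral subgroup, so it survives the surgery. This contradicts minimality. Hence b₁(Y) = b₁(G), which proves (2).

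For (1), remove from Y a knot that is nonzero in H₁(Y;ℚ). By Myers [M], its homotopy class contains a knot with hyperbolic exterior X. Then b₁(X) = 1, and π₁X surjects onto G. ∎

### Conjecture 5.1 of [BBRW] as stated

The split union of the Hopf link and an unknot has group ⟨x,y,z | [x,z] = 1⟩. This group has three generators and is not free, so it does not surject onto the free group of rank three. The link is therefore not a homology boundary link.

Adding the relation (xy)ᵏ = (yx)ᵏ gives the group of the connected sum of the Hopf link with the (2,2k) torus link. These three-component links have Alexander polynomials (x−1)(1+xy+⋯+(xy)ᵏ⁻¹). The polynomials have different numbers of terms, so the groups are pairwise nonisomorphic. Thus the conjecture fails for n = 3.
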